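\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\sP}{P}
\DeclareMathOperator{\sE}{E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Predicting the supremum in exponential L\'evy models: when is ``stop at once or not at all'' optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

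\begin{document}
\maketitle

\begin{abstract}
A stock whose log-price is a L\'evy process is to be sold so as to maximize the expected ratio of the selling price to the highest price over $[0,T]$. This paper determines exactly when one of the trivial rules $\tau\equiv0$, $\tau\equiv T$ is optimal at every horizon, for a class containing the variance gamma, CGMY, normal inverse Gaussian, generalized hyperbolic, Meixner and one-sided stable models with arbitrary drift and Gaussian part. The answer depends only on the signs of two explicit numbers. If the jumps are negatively skewed, a trivial rule is always optimal; for an interval of drifts, one should hold when $T$ is below a critical horizon and sell at once when $T$ is above it. If the jumps are positively skewed, there is an explicit interval of drifts for which neither rule is optimal at long horizons. For an exponential horizon the problem is solved for every L\'evy process, which proves the maximization part of a conjecture of Mijatovi\'c, Pistorius and Mata.

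\bigskip
{\it AMS subject classification}: 60G40, 60G51 (primary); 60G25, 91G10 (secondary)

\bigskip
{\it Key words and phrases}: L\'evy process; optimal prediction; ultimate supremum; bang-bang rule; completely monotone jumps; Wiener--Hopf factorization
\end{abstract}

\section{Introduction}

Let $X=(X_t)_{t\ge0}$ be a L\'evy process, and put $M_t:=\sup_{s\le t}X_s$. This paper is about the optimal prediction problem
\begin{equation}\label{eq:problem}
V(T):=\sup_{\tau\le T}\sE\big[e^{X_\tau-M_T}\big],
\end{equation}
where $\tau$ ranges over stopping times. If $e^{X_t}$ is the price of a stock, the reward is the fraction of the best price that the seller obtains.

Problems of this kind go back to Graversen et al.~\cite{GPS}. The ratio criterion \eqref{eq:problem} was solved for Brownian motion with drift by Shiryaev et al.~\cite{SXZ} and Du Toit and Peskir \cite{DP}. The solution is ``bang-bang'': hold until time $T$ if the drift is positive, and sell at once if it is negative. Allaart \cite{A1} extended this to all nonincreasing convex functions of $M_T-X_\tau$, and then in \cite{A2} to L\'evy processes whose increments dominate, or are dominated by, those of a copy of $-X$. Ano and Ivanov \cite{AI} obtained results for stable and generalized hyperbolic processes by writing them as time-changed Brownian motions.

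The conditions in \cite{A2} require the drift and the jumps to favor the same direction. They therefore leave out the usual picture of a stock, which drifts upward and has its larger jumps downward. They are also only sufficient, and do not tell us where the bang-bang principle ends.

Our main result, Theorem \ref{thm:main} in Section \ref{sec:tilted}, locates this boundary for a class of processes that contains the models listed in the abstract. Two numbers matter. One is the mean $m$ of $X_1$. The other is
\begin{equation}\label{eq:kappa-intro}
\kappa=\lim_{t\downarrow0}\frac1t\sE[h(X_t)],\qquad h(x):=\sgn(x)\big(1-e^{-|x|}\big),
\end{equation}
which is an explicit function of the L\'evy triplet. The optimal rule is as follows.
\begin{center}
\begin{tabular}{ll}
$m\ge0$, $\kappa\ge0$: & hold, whatever the horizon;\\
$m\le0$, $\kappa\le0$: & sell at once, whatever the horizon;\\
$m<0<\kappa$: & hold if $T\le T^*$, sell at once if $T\ge T^*$;\\
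$\kappa<0<m$: & sell at once if $T$ is small; nontrivial if $T\ge T^*$.
\end{tabular}
\end{center}
Here $T^*$ is the unique positive horizon at which the two trivial rules earn the same. For Brownian motion $m=\kappa$, so only the first two cases occur. The third case is the hardest. It shows that the bang-bang principle can hold when neither direction dominates, since the choice between the two rules depends on $T$. In financial terms, the owner of a stock with negatively skewed jumps gains nothing in these models from watching the price, whatever the drift and the deadline.

The proof has two parts. In Section \ref{sec:general} we bound $V$, for an arbitrary L\'evy process, by a convolution inequality involving only the values of the two trivial rules. This also gives a necessary and sufficient condition for $\tau\equiv T$ to be optimal (Theorem \ref{thm:general}). In Section \ref{sec:tilted} we verify the inequality by counting sign changes of a spectral measure, using the description of the Wiener--Hopf factors due to Kwa\'snicki \cite{K}.

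Very recently, Mijatovi\'c et al.~\cite{MPM} solved a version of \eqref{eq:problem} in which $T$ is an exponential default time, for processes with no positive jumps and a completely monotone L\'evy density. They conjectured that their solution holds for general L\'evy processes \cite[Remark 2.2(V)]{MPM}. Theorem \ref{thm:default} confirms this with no assumption on $X$. (Their conjecture also covers the minimization of the reciprocal ratio, which is not considered here.)

\section{The maximum of a general L\'evy process}\label{sec:general}

Let $X$ have triplet $(\gamma,\sigma^2,\nu)$, so that $\sE[e^{wX_t}]=e^{t\psi(w)}$ for $w\in i\RR$, where
\[
\psi(w)=\gamma w+\frac{\sigma^2w^2}{2}+\int\big(e^{wx}-1-wx\one_{|x|<1}\big)\nu(dx).
\]
Stopping times refer to a filtration $\{\FF_t\}$ satisfying the usual conditions, such that $X$ is adapted and $X_t-X_s$ is independent of $\FF_s$ for $s\le t$. Put $Z_t:=M_t-X_t$ and
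\[
G(t):=\sE[e^{-M_t}],\qquad D(t):=\sE[e^{-Z_t}].
\]
These are the values of selling at once and of holding when the horizon is $t$. Both are positive and continuous on $[0,\infty)$, and we set them equal to zero for $t<0$. Since $Z_t$ has the law of $-\inf_{s\le t}X_s$, replacing $X$ by $-X$ interchanges $G$ and $D$.

Laplace transforms are denoted by a hat. Let $\ee$ be exponential with rate $q$ and independent of $\FF_\infty$. By the Wiener--Hopf factorization \cite[Section 45]{Sato}, $M_\ee$ and $Z_\ee$ are independent, and the functions $\phi_+(q):=q\hat G(q)$ and $\phi_-(q):=q\hat D(q)$ satisfy
\[
\phi_\pm(q)=\exp\Big(-\int_0^\infty e^{-qt}\sE\big[1-e^{-X_t^\pm}\big]\frac{dt}{t}\Big).
\]
With $h$ as in \eqref{eq:kappa-intro}, it follows that
\begin{equation}\label{eq:R}
R(q):=\frac{\hat G(q)}{\hat D(q)}=e^{-\hat\theta(q)},\qquad\text{where}\quad \theta(t):=\frac1t\sE[h(X_t)].
\end{equation}
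Finally, define
\begin{equation}\label{eq:kappa}
\kappa:=\gamma+\int\big(h(x)-x\one_{|x|<1}\big)\nu(dx).
\end{equation}

\subsection{The case of a fixed horizon}

\begin{theorem}\label{thm:general}
Let $X$ be any L\'evy process, and consider the problem \eqref{eq:problem}.
\begin{enumerate}[(i)]
\item The rule $\tau\equiv T$ is optimal if and only if $G\le D$ on $[0,T]$.
\item If $\theta\ge0$ on $(0,T]$, then $\tau\equiv T$ is optimal. If $\theta\le0$ on $(0,T]$, then $\tau\equiv0$ is optimal.
\item As $t\downarrow0$, we have $\theta(t)\to\kappa$ and $D(t)-G(t)=\kappa t+o(t)$.
\end{enumerate}
\end{theorem}

The proof rests on the following lemma, which eliminates the drawdown $Z$ from the problem.

\begin{lemma}\label{lem:major}
Let $\mu$ be a finite positive measure on $[0,T]$ such that $G\le\mu*D$ on $[0,T]$. Then $V(T)\le(\mu*D)(T)$.
\end{lemma}

\begin{proof}
Let $\tau\le T$ be a stopping time, and write $M_{s,u}:=\sup_{s\le t\le u}X_t$. Let $\eta$ be exponential with mean one and independent of $\FF_\infty$, and put
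\[
\tau':=\inf\{t\ge\tau:X_t>M_\tau-\eta\}.
\]
This is a stopping time of the filtration enlarged by $\eta$, in which $X$ still has the strong Markov property. For fixed $u$, on $\{\tau\le u\}$ we have
\[
\sP(\tau'\le u\mid\FF_\infty)=e^{-(M_\tau-M_{\tau,u})^+}=e^{M_{\tau,u}-M_u}.
\]
On $\{\tau'\le u\}$ we have $X_{\tau'}=M_{\tau,\tau'}$, so that $X_{\tau'}\ge X_\tau$ and $M_{\tau,u}=M_{\tau',u}$. Hence
\begin{align*}
\sE[e^{X_\tau-M_T}]&=\sE[e^{X_\tau-M_{\tau',T}};\tau'\le T]\le\sE[G(T-\tau')],\\
D(u)\ge\sE[e^{X_u-M_u};\tau\le u]&=\sE[e^{X_u-M_{\tau',u}};\tau'\le u]=\sE[D(u-\tau')].
\end{align*}
Together with the hypothesis, these give
\[
\sE[e^{X_\tau-M_T}]\le\int\sE[D(T-s-\tau')]\,\mu(ds)\le\int D(T-s)\,\mu(ds).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
(i) Sufficiency is Lemma \ref{lem:major} with $\mu=\delta_0$. Suppose conversely that $\tau\equiv T$ is optimal, and let $0<u<T$. Then $\sP(X_u\ge0)>0$, for otherwise $-X$ is a nonzero subordinator \cite[Theorem 24.11]{Sato} and $G(T)=1>D(T)$.

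We claim that $\sP(Z_u<\eps)>0$ for each $\eps>0$. On $\{X_u\ge0\}$, the set of $v\in(0,u)$ with $X_v<\inf_{s\le u}X_s+\eps$ has positive length, by right-continuity. So for some fixed $v$, this inequality and $X_u\ge0$ hold together with positive probability. On that event, interchanging the path increments over $[0,v]$ and $[v,u]$ produces a path with infimum greater than $-\eps$. The interchange preserves the law of the path, and the claim follows.

Given $\FF_u$, stopping at $u$ earns at least $e^{-Z_u}G(T-u)$, and holding earns at most $D(T-u)$. If $G(T-u)>D(T-u)$, we could thus improve on $\tau\equiv T$ by stopping at $u$ when $Z_u$ is small. Hence $G\le D$ on $(0,T)$, and by continuity on $[0,T]$.

(ii) and (iii). The function $h'(x)=e^{-|x|}$ is Lipschitz, so
\[
Lh(x):=\gamma h'(x)+\int\big(h(x+y)-h(x)-yh'(x)\one_{|y|<1}\big)\nu(dy)
\]
is bounded and continuous, with $Lh(0)=\kappa$. Dynkin's formula, applied to mollifications of $h$, gives
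\[
\theta(t)=\frac1t\int_0^t\sE\Big[Lh(X_s)-\frac{\sigma^2}{2}\sgn(X_s)e^{-|X_s|}\Big]ds.
\]
If $\sigma>0$, then $X_s/\sqrt s$ converges in law to a centered normal variable as $s\downarrow0$, so the expectation of the second term tends to zero. Thus $\theta$ is bounded and $\theta(0+)=\kappa$.

Inverting \eqref{eq:R}, we obtain
\[
G=D+\sum_{n\ge1}\frac{(-\theta)^{*n}}{n!}*D,\qquad D=G+\sum_{n\ge1}\frac{\theta^{*n}}{n!}*G.
\]
Either identity completes the proof of (iii). If $\theta\ge0$ on $(0,T]$, the second gives $G\le D$ there. If $\theta\le0$ on $(0,T]$, the first reads $G=\mu*D$ on $[0,T]$ with $\mu$ positive, and Lemma \ref{lem:major} gives $V(T)\le G(T)$.
\end{proof}

\subsection{The case of an exponential horizon}

In the model of \cite{MPM}, the price is $S_t=e^{X_t}$ for $t<\ee$, and $S_t=\rho e^{X_\ee}$ for $\ee\le t\le\infty$. The recovery rate $\rho\in[0,1]$ has positive mean and is independent of $\ee$ and $\FF_\infty$ jointly. The highest price seen up to time $0$ is $e^z$, where $z\ge0$. The problem is
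\begin{equation}\label{eq:default}
\sup_{\tau\le\infty}\sE\big[S_\tau\,e^{-(z\vee M_\ee)}\big].
\end{equation}

Put $p(\lambda):=\sE[e^{-\lambda M_\ee}]$. There are $\delta\ge0$ and a measure $\Pi$ on $(0,\infty)$ such that
\begin{equation}\label{eq:ladder}
\frac1{p(\lambda)}=1+\delta\lambda+\int(1-e^{-\lambda y})\,\Pi(dy),\qquad\lambda\ge0.
\end{equation}
Indeed, $1/p$ is the normalized exponent of the killed ladder height process \cite[Chapter VI]{Bertoin}; in the compound Poisson case, $M_\ee$ is a geometric sum. Let $F$ be the distribution function of $M_\ee$, and define
\[
c:=\sE[\rho]\sE[e^{-Z_\ee}],\qquad j(u):=\delta F(u)+\int_{(0,u]}(e^y-1)F(u-y)\,\Pi(dy).
\]

\begin{theorem}\label{thm:default}
Let $X$ be any L\'evy process, and consider the problem \eqref{eq:default}.
\begin{enumerate}[(i)]
\item If $\sE[S_\ee]\le1$, the rule $\tau\equiv0$ is optimal.
\item If $\sE[S_\ee]>1$ and $c<p(1)$, it is optimal to sell as soon as $z\vee M_t-X_t<b$, where $b$ is the unique positive solution of
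\[
\int_0^\infty e^{-u}j(b+u)\,du=1-c.
\]
\item If $c\ge p(1)$, it is optimal to hold until default.
\end{enumerate}
In particular, when $z=0$ one of the two trivial rules is always optimal.
\end{theorem}

\begin{proof}
We represent the gain from selling as the expectation of a function of the supremum, a method due to Darling et al.~\cite{DLT}; see also \cite{MS}. Selling at once earns $\sE[e^{-(z\vee M_\ee)}]$. Since $M_\ee$ and $Z_\ee$ are independent, holding earns $c\sE[e^{-(z-M_\ee)^+}]$. Let $W(z)$ be the first quantity minus the second. By the strong Markov property and the lack of memory of $\ee$, a rule $\tau$ exceeds the value of holding by
\[
J(\tau):=\sE[W(z\vee M_\tau-X_\tau);\tau<\ee].
\]

Since $\hat F(\lambda)=p(\lambda)/\lambda$, formula \eqref{eq:ladder} gives, for $\lambda\ge0$,
\[
\hat j(\lambda+1)=\frac{p(\lambda+1)}{\lambda+1}\Big(\frac1{p(\lambda+1)}-\frac1{p(\lambda)}\Big),
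\]
or equivalently,
\[
p(\lambda)\int_0^\infty e^{-\lambda u}e^{-u}\big(1-j(u)\big)\,du=\hat F(\lambda+1).
\]
Thus the convolution of $e^{-u}(1-j(u))\one_{u\ge0}$ with the law of $M_\ee$ is $e^{-u}F(u)$. The integral of the latter over $(z,\infty)$ is $\sE[e^{-(z\vee M_\ee)}]$. Therefore
\begin{equation}\label{eq:H}
W(z)=\sE[H(z-M_\ee)],\qquad H(x):=\int_{x^+}^\infty e^{-u}\big(1-c-j(u)\big)\,du.
\end{equation}

The function $j$ is nondecreasing. So on $[0,\infty)$, the continuous function
\[
e^xH(x)=1-c-\int_0^\infty e^{-u}j(x+u)\,du
\]
is nonincreasing, and strictly decreasing until it reaches its limit. It starts at $W(0)=p(1)-c$, and its limit is $1-c-j(\infty)$. By \eqref{eq:ladder}, $M_\ee$ is distributed as a subordinator with characteristics $(\delta,\Pi)$ at an exponential time of mean one. Hence $\sE[e^{M_\ee}]=1/(1-j(\infty))^+$. The limit is therefore nonnegative exactly when $\sE[S_\ee]=c\sE[e^{M_\ee}]\le1$.

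It follows that $H\ge0$ in case (i), and $H\le0$ in case (iii). In case (ii), $H$ is positive on $(-\infty,b)$ and negative on $(b,\infty)$. In all three cases $H^+$ is nonincreasing on $\RR$. As $z\vee M_\tau\ge z$, \eqref{eq:H} yields
\[
J(\tau)=\sE[H(z\vee M_\tau-M_{\tau,\ee});\tau<\ee]\le\sE[H^+(z-M_\ee)].
\]
Equality holds for $\tau\equiv0$ in case (i), and for $\tau\equiv\infty$ in case (iii). The rule in (ii) is $\tau=\inf\{t:X_t>z-b\}$. For this rule $M_{\tau,\ee}=M_\ee$ on $\{\tau<\ee\}$, and since $H$ is constant on $(-\infty,0]$, we get $J(\tau)=\sE[H(z-M_\ee);M_\ee>z-b]$. This again equals the upper bound.
\end{proof}

\section{The maximum of a tilted L\'evy process}\label{sec:tilted}

We return to a fixed horizon. A L\'evy process has {\em completely monotone jumps} \cite{Rogers} if $\nu$ has a density, also denoted by $\nu$, such that $\nu(x)$ and $\nu(-x)$ are completely monotone on $(0,\infty)$.

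\begin{definition}
A L\'evy process with completely monotone jumps is {\em tilted}, with {\em skew} $\beta\in\RR$, if
\[
\nu(x)=e^{2\beta x}\nu(-x)\qquad\text{for all }x>0.
\]
It is also called tilted if it has only negative jumps ($\beta=-\infty$) or only positive jumps ($\beta=\infty$). If $\nu=0$ we take $\beta=0$.
\end{definition}

There is no restriction on $\gamma$ or $\sigma$. This way of parametrizing skewness is used by Fajardo and Mordecki \cite{FM}. For a tilted process, put
\[
m:=\gamma+\int_1^\infty x\big(\nu(x)-\nu(-x)\big)\,dx\in[-\infty,\infty].
\]
This equals $\sE[X_1]$ whenever the latter is defined, in particular when $\beta\ne0$. By \eqref{eq:kappa},
\begin{equation}\label{eq:gap}
m-\kappa=\int_0^\infty(e^{-x}-1+x)\big(\nu(x)-\nu(-x)\big)\,dx,
\end{equation}
so $m-\kappa$ has the sign of $\beta$.

\begin{theorem}\label{thm:main}
Let $X$ be a tilted L\'evy process, and consider the problem \eqref{eq:problem}.
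\begin{enumerate}[(i)]
\item If $m\ge0$ and $\kappa\ge0$, the rule $\tau\equiv T$ is optimal for every $T$.
\item If $m\le0$ and $\kappa\le0$, the rule $\tau\equiv0$ is optimal for every $T$.
\item If $m<0<\kappa$, the equation $G(t)=D(t)$ has exactly one positive solution $T^*$. The rule $\tau\equiv T$ is optimal if and only if $T\le T^*$, and the rule $\tau\equiv0$ is optimal if and only if $T\ge T^*$.
\item If $\kappa<0<m$, the same equation has exactly one positive solution $T^*$. The rule $\tau\equiv T$ is optimal for no $T>0$. The rule $\tau\equiv0$ is optimal for all small $T$, but for no $T\ge T^*$.
\end{enumerate}
\end{theorem}

\begin{corollary}
For a tilted process, $V=\max(G,D)$ on $(0,\infty)$ if and only if $\kappa\ge0$ or $m\le0$. If $\beta\le0$, this holds for every $\gamma$. If $\beta>0$, it fails for a nonempty open interval of values of $\gamma$.
\end{corollary}

\begin{remark}
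If $X$ is tilted and $\lambda>0$, then $\lambda X$ is tilted. So the theorem also covers every positive power of the price ratio.
\end{remark}

\begin{example}
({\em CGMY processes} \cite{CGMY}) Let $\nu(\pm x)=Ce^{-\lambda_\pm x}x^{-1-Y}$ for $x>0$, where $C,\lambda_\pm>0$ and $-1\le Y<2$. Then $X$ is tilted with $\beta=(\lambda_--\lambda_+)/2$. By \eqref{eq:gap}, $\kappa=m+I(\lambda_-)-I(\lambda_+)$, where
\[
I(\lambda)=C\,\Gamma(-Y)\big[(\lambda+1)^Y-\lambda^Y-Y\lambda^{Y-1}\big],
\]
read as a limit when $Y\in\{0,1\}$. For the variance gamma process ($Y=0$) this is $C[1/\lambda-\log(1+1/\lambda)]$. Suppose the downward jumps are the heavier ones, that is, $\lambda_-<\lambda_+$. Then holding is optimal at all horizons exactly when $m\ge0$, and there is a critical horizon exactly when $I(\lambda_+)-I(\lambda_-)<m<0$. The hypotheses of \cite{A2} fail throughout both ranges.
\end{example}

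\begin{example}
({\em Generalized hyperbolic and Meixner processes}) Their L\'evy densities have the form $e^{\beta x}|x|^{-1}k(|x|)$, where $k$ is a mixture of exponentials with rates at least $|\beta|$; see \cite[Chapter 5]{Schoutens}. So these processes, which include the normal inverse Gaussian ones, are tilted.
\end{example}

\begin{example}
({\em One-sided stable processes}) Let $1<\alpha<2$ and $C>0$. If $X$ has no positive jumps and $\psi(w)=mw+Cw^\alpha$, then $\kappa=m+C$. A trivial rule is always optimal, with a critical horizon exactly when $-C<m<0$. If instead $X$ has no negative jumps and $\psi(-w)=-mw+Cw^\alpha$, the bang-bang principle fails exactly when $0<m<C$.
\end{example}

The rest of the paper is devoted to the proof of Theorem \ref{thm:main}. We exclude the trivial case $X\equiv0$.

\subsection{The spine}

Let $\HH$ be the open upper half-plane; arguments of points in its closure are taken in $[0,\pi]$. We use the following results of Kwa\'snicki \cite[Sections 3--6]{K}.

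\begin{theorem}[Kwa\'snicki]\label{thm:K}
Let $X\not\equiv0$ have completely monotone jumps. Then $\psi$ extends holomorphically to $\HH$, and $\im(\psi(w)/w)\ge0$ there. Moreover, there are $s_\infty\in(0,\infty]$ and a continuous curve $(w_s)_{0<s<s_\infty}$ in $\overline\HH$, the {\em spine}, with the following properties.
\begin{enumerate}[(a)]
\item $|w_s|$ increases strictly from $0$ to $\infty$. If $w\in\HH$ and $|w|=|w_s|$, then $\im\psi(w)$ has the sign of $\arg w_s-\arg w$.
\item $\psi(w_s)=-s$ whenever $w_s\in\HH$. For a dense set of $s\in(0,s_\infty)$, we have $\psi(w)\to-s$ as $w\to w_s$ in $\HH$.
\item For $q>0$,
\begin{equation}\label{eq:spine}
\phi_\pm(q)=\exp\Big(-\int_0^\infty\frac{\alpha_\pm(s)}{q+s}\,ds\Big),
\end{equation}
where $\alpha_\pm(s)=0$ for $s\ge s_\infty$, and otherwise
\[
\pi\alpha_+(s)=\arg w_s-\arg(w_s+1),\qquad\pi\alpha_-(s)=\arg(w_s-1)-\arg w_s.
\]
\end{enumerate}
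\end{theorem}

In the notation of \cite{K}, $f(\xi)=-\psi(i\xi)$, $s=\lambda_f(r)$ and $w_s=i\zeta_f(r)$. Formula \eqref{eq:spine} is the expression for $\kappa^\pm(q,0)/\kappa^\pm(q,1)$ as an integral along the spine. It is also shown in \cite[Corollary 2.1]{K} that $G$ and $D$ are completely monotone. In particular they are analytic on $(0,\infty)$.

Note that $0\le\alpha_\pm\le1$. Put $\alpha:=\alpha_--\alpha_+$. If $w=w_s=x+iy$ lies in $\HH$, then $\pi\alpha_-(s)$ and $\pi\alpha(s)$ are the principal arguments of $1-1/w$ and $1-1/w^2$. Hence
\begin{equation}\label{eq:sines}
\sin\pi\alpha_-(s)=\frac{y}{|w||w-1|},\qquad\sin\pi\alpha(s)=\frac{2xy}{|w|^2|w-1||w+1|}.
\end{equation}
If $w_s>0$ then $\alpha_+(s)=0$, and if $w_s<0$ then $\alpha_-(s)=0$. So in all cases $\alpha(s)\ge0$ when $\re w_s\ge0$, and $\alpha(s)\le0$ when $\re w_s\le0$. Comparing \eqref{eq:R} with \eqref{eq:spine}, we also find that
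\begin{equation}\label{eq:theta}
\theta(t)=-\int_0^\infty e^{-ts}\alpha(s)\,ds.
\end{equation}

Define $Q(w):=\im\psi(w)/\im w$ on $\HH$. By (a), the sign of $\re w_s$ is opposite to that of $Q(i|w_s|)$. The tilt controls the spine through the next lemma.

\begin{lemma}\label{lem:Q}
Let $X$ be tilted. Then $y\mapsto Q(iy)$ is constant or strictly monotone on $(0,\infty)$, and tends to $m$ as $y\downarrow0$. If $m<0<Q(iy)$ for some $y$, then $\re\psi'(w)>0$ at every zero $w$ of $Q$ with $\re w>0$.
\end{lemma}

\begin{proof}
Write $w=x+iy$. At a zero of $Q$ we have $\re\psi'=\partial_y\im\psi=y\,\partial_yQ$, so the last assertion amounts to $\partial_yQ>0$.

Suppose $\beta$ is finite. By Bernstein's theorem, there is a measure $\omega$ on $(|\beta|,\infty)$ with $\nu(\pm u)=\int e^{-(a\mp\beta)u}\omega(da)$ for $u>0$. With $\gamma_0:=\gamma-\int_0^1u(\nu(u)-\nu(-u))\,du$, this gives
\[
\psi(w)=\gamma_0w+\frac{\sigma^2w^2}2+\int\Big(\frac1{a-\beta-w}+\frac1{a+\beta+w}-\frac{2a}{a^2-\beta^2}\Big)\omega(da),
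\]
and hence
\[
Q(w)=\gamma_0+\sigma^2x+(x+\beta)\int\frac{4a\,\omega(da)}{|a-\beta-w|^2\,|a+\beta+w|^2}.
\]
Unless $\omega=0$, the last integral has a strictly negative derivative in $y$. This proves the monotonicity, and by monotone convergence
\[
\lim_{y\downarrow0}Q(iy)=\gamma_0+\int\big((a-\beta)^{-2}-(a+\beta)^{-2}\big)\omega(da)=m.
\]
If $m<0<Q(iy)$ for some $y$, then $\omega\neq0$ and $\beta<0<\gamma_0$. At a zero of $Q$ with $x>0$ we must then have $x+\beta<0$, so $\partial_yQ>0$.

If $\beta=-\infty$, write $\nu(-u)=\int e^{-au}\omega(da)$. In the same way, for some constant $\gamma_0$,
\[
Q(w)=\gamma_0+\sigma^2x+\int\big(a^{-2}\one_{a>1}-|a+w|^{-2}\big)\omega(da),
\]
and $m=\gamma_0-\int_{(0,1]}a^{-2}\omega(da)$. Now $\partial_yQ>0$ everywhere, and all assertions follow. If $\beta=\infty$, we apply this to $-X$. Then $Q(iy)$ decreases from $m$, and the last assertion is vacuous.
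\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (i) and (ii)]
Let $m\le0$ and $\kappa\le0$. If $Q(iy)\le0$ for all $y$, then $\alpha\ge0$, and $\theta\le0$ by \eqref{eq:theta}. Otherwise, Lemma \ref{lem:Q} gives $s_0\in[0,\infty)$ such that $\alpha\ge0$ on $(0,s_0)$ and $\alpha\le0$ on $(s_0,\infty)$. By \eqref{eq:theta}, $e^{s_0t}\theta(t)$ is then nonincreasing. Its limit at $0$ is $\kappa\le0$, so again $\theta\le0$. Applying this to $-X$ shows that $\theta\ge0$ when $m\ge0$ and $\kappa\ge0$. Both parts now follow from Theorem \ref{thm:general}(ii).
\end{proof}

\subsection{The critical horizon}

Assume from now on that $m<0<\kappa$. Then $\theta$ is positive near $0$, so $Q(iy)>0$ for some $y$. By Lemma \ref{lem:Q}, there is $s_0\in(0,s_\infty)$ such that $\re w_s>0$ for $s<s_0$ and $\re w_s<0$ for $s>s_0$.

Suppose $s<s_0$ and $w_s\in\HH$. By the same lemma $\re\psi'(w_s)>0$. So near $s$ the spine is analytic, and $dw_s/ds=-1/\psi'(w_s)$ has negative real part. Since $|w_s|$ increases, $\im w_s$ increases too. Thus the spine cannot return to the real axis before $s_0$, where it meets the imaginary axis. We conclude that there is $s_1\in[0,s_0)$ such that
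\begin{equation}\label{eq:shape}
\begin{aligned}
&w_s\in(0,\infty)&&\text{for }0<s\le s_1,\\
&w_s\in\HH\text{ and }\re w_s\text{ is positive and decreasing}&&\text{for }s_1<s<s_0.
\end{aligned}
\end{equation}

Formula \eqref{eq:spine} extends $\log\phi_\pm$ to $\mathbb C\setminus(-\infty,0]$, with
\begin{equation}\label{eq:poisson}
\im\log\phi_\pm(q)=\int_0^\infty\alpha_\pm(s)\frac{\im q}{|q+s|^2}\,ds.
\end{equation}
Since $\alpha_\pm$ are smooth on $(s_1,s_0)$, the functions $\log\phi_\pm$ extend continuously from $\HH$ to the points $-s$ with $s_1<s<s_0$. We write $\phi_\pm(-s)$ for the resulting boundary values; their arguments are $\pi\alpha_\pm(s)$.

\begin{lemma}\label{lem:P}
The function $B(s):=|\phi_+(-s)|\,|w_s+1|/|w_s|$ is nonincreasing on $(s_1,s_0)$.
\end{lemma}

\begin{proof}
On the open set $\Omega:=\{w\in\HH:\im\psi(w)>0\}$, define
\[
\Phi(w):=\log\phi_+(\psi(w))-\log w+\log(w+1).
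\]
Then $\im\Phi$ is bounded and harmonic. We show first that its lower limit is nonnegative at every finite boundary point $v\notin\{-1,0\}$ of $\Omega$.

If $v\in\HH$, then $v=w_s$ for some $s$, and $\psi(w)\to-s$ as $w\to v$. As $\alpha_+$ is continuous at $s$, the Poisson integral \eqref{eq:poisson} tends to $\pi\alpha_+(s)$, and so $\im\Phi(w)\to0$.

If $v\in\RR\setminus[-1,0]$, then $\arg w-\arg(w+1)\to0$, while \eqref{eq:poisson} is nonnegative on $\HH$.

Let finally $-1<v<0$. For $w\in\Omega$, define $s(w)$ by $|w_{s(w)}|=|w|$. By Theorem \ref{thm:K}(a), $\arg w<\arg w_{s(w)}\le\pi$, and the arc from $w$ to $w_{s(w)}$ of the circle about $0$ lies in $\Omega$, except for its endpoint. Letting $w\to v$, we see that $v=w_s$ for some $s$, and $s(w)\to s$. It suffices to prove that $\psi(w)\to-s$, since we can then argue as in the first case.

Put $N(w):=\psi(w)/w$. At a point $x+iy$ of $\Omega$ with $x<0$, we have $0<\im\psi=y\re N+x\im N$. The Schwarz--Pick lemma then gives
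\[
|N'|\le\frac{\im N}{y}<\frac{\re N}{|x|},
\]
so that $|\psi'/\psi|\le2/|x|$. Integrating along the arc, we obtain for $w\in\Omega$ near $v$
\[
|\psi(w)+s(w)|\le C\,|w-w_{s(w)}|,
\]
with $C$ independent of $w$. This holds first when $s(w)$ lies in the dense set of Theorem \ref{thm:K}(b), and then for all such $w$ by continuity. Hence $\psi(w)\to-s$.

The extended maximum principle \cite[Theorem 3.6.9]{Ransford} allows the three exceptional points $-1,0,\infty$. Applied to each component of $\Omega$, it shows that $\im\Phi\ge0$.

Now let $s_1<s<s_0$, and let $\psi^{-1}$ be the local inverse of $\psi$ that sends $-s$ to $w_s$. Near $-s$, the function $\Phi\circ\psi^{-1}$ has nonnegative imaginary part in $\HH$, and the real boundary value $\log B(-q)$ at real $q$. It therefore extends by reflection, and its derivative on the real axis is nonnegative. Thus $B$ is nonincreasing.
\end{proof}

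Next we introduce two spectral measures. By \eqref{eq:poisson}, for $q\in\HH$ the arguments of $1/\hat D(q)=q/\phi_-(q)$ and of $(q+s_0)/R(q)$ are
\[
\int_0^\infty\big(1-\alpha_-(s)\big)\frac{\im q}{|q+s|^2}\,ds\qquad\text{and}\qquad\int_0^\infty\big(\alpha(s)+\one_{s>s_0}\big)\frac{\im q}{|q+s|^2}\,ds.
\]
Both lie in $[0,\pi]$. So both functions are complete Bernstein functions, and their reciprocals are Stieltjes functions \cite[Theorems 6.2 and 7.3]{SSV}. Since $\phi_\pm(q)\to1$ as $q\to\infty$, we get
\begin{equation}\label{eq:mu2}
\frac1{\hat D(q)}=k+q+\int_0^\infty(1-e^{-qt})n(t)\,dt,\qquad n(t)=\int e^{-ts}\mu_2(ds),
\end{equation}
with $k\ge0$ and $\mu_2$ a positive measure on $(0,\infty)$. Likewise, $R(q)/(q+s_0)=\int(q+s)^{-1}\mu_0(ds)$ for a probability measure $\mu_0$ on $[0,\infty)$. With $\mu_1(ds):=(s_0-s)\mu_0(ds)$, this says that
\begin{equation}\label{eq:mu1}
R(q)-1=\hat r(q),\qquad r(t):=\int e^{-ts}\mu_1(ds).
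\end{equation}

\begin{lemma}\label{lem:sign}
Let $K:[0,\infty)\to[0,\infty)$ be nondecreasing. Then there is $s_*\in[s_1,s_0]$ such that $\mu_1(ds)-K(s)\mu_2(ds)$ is nonnegative on $[0,s_*)$ and nonpositive on $(s_*,\infty)$.
\end{lemma}

\begin{proof}
By its definition, $\mu_1$ is nonnegative on $[0,s_0]$ and nonpositive on $[s_0,\infty)$. It is therefore enough to show that $\mu_2$ vanishes on $(0,s_1]$, and that on $(s_1,s_0)$ the two measures have positive densities with a nonincreasing ratio $\mu_1'/\mu_2'$.

Suppose $s_1>0$, and let $s_2:=\sup\{s\le s_1:w_s<1\}$. By \eqref{eq:shape}, $\alpha_-=1$ on $(0,s_2)$ and $\alpha_-=0$ on $(s_2,s_1)$. Hence
\[
\frac1{\hat D(q)}=(q+s_2)\exp\Big(\int_{s_1}^\infty\frac{\alpha_-(s)}{q+s}\,ds\Big).
\]
This is analytic and real on $(-s_1,\infty)$, so $\mu_2$ vanishes on $(0,s_1)$. An atom at $s_1$ would make it grow in modulus like $(q+s_1)^{-1}$ as $q\downarrow-s_1$. But if $s_2=s_1$ it stays bounded, because $\alpha_-\le1$. If $s_2<s_1$, then $w_{s_1}>1$ and $\alpha_-(s)\to0$ as $s\to s_1$, so it is $O((q+s_1)^{-1/2})$. Thus there is no atom.

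On $(s_1,s_0)$, Stieltjes inversion of \eqref{eq:mu1} and \eqref{eq:mu2} gives the densities
\[
\mu_1'(s)=\frac{|\phi_+(-s)|}{\pi|\phi_-(-s)|}\sin\pi\alpha(s),\qquad\mu_2'(s)=\frac{s}{\pi|\phi_-(-s)|}\sin\pi\alpha_-(s).
\]
By \eqref{eq:sines} both are positive, and
\[
\frac{\mu_1'(s)}{\mu_2'(s)}=\frac{B(s)}{s}\cdot\frac{2\re w_s}{|w_s|^2+1+2\re w_s}.
\]
The first factor decreases by Lemma \ref{lem:P}. The second decreases because $\re w_s$ decreases and $|w_s|$ increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts (iii) and (iv)]
(iii) Put $\Delta:=G-D$. By Theorem \ref{thm:general}(iii), $\Delta(t)<0$ for small $t>0$. By \eqref{eq:gap} we have $\beta<0$, so $\sE[X_1]=m<0$ and $X_t\to-\infty$ almost surely. Hence $\Delta(t)\to\sE[e^{-M_\infty}]>0$. Let $T^*$ be the smallest positive zero of $\Delta$. Then $\Delta<0$ on $(0,T^*)$ and $\Delta'(T^*)\ge0$. We shall show that
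\[
\Delta_*:=\Delta\one_{(T^*,\infty)}
\]
is the convolution of $D$ with a nonnegative function.

For an absolutely continuous function $v$ on $\RR$ that vanishes on $(-\infty,0]$ and has an integrable derivative, define
\[
\mathcal Av(t):=kv(t)+v'(t)+\int_0^\infty\big(v(t)-v(t-u)\big)n(u)\,du.
\]
We have $\int e^{-qt}|v(t)-v(t-u)|\,dt=O(u\wedge1)$. So Fubini's theorem and \eqref{eq:mu2} show that $\mathcal Av$ has Laplace transform $\hat v/\hat D$. This applies to $\Delta$ and $\Delta_*$, since $G$ and $D$ are completely monotone with $G(0)=D(0)$. It gives $\mathcal A\Delta=r$ by \eqref{eq:mu1}, and
\begin{equation}\label{eq:conv}
\Delta_*=r_**D,\qquad\text{where}\quad r_*:=\mathcal A\Delta_*.
\end{equation}

Clearly $r_*=0$ on $(0,T^*)$. Since $\Delta_*$ is bounded and Lipschitz, dominated convergence shows that $r_*$ is continuous on $(T^*,\infty)$, and that
\begin{equation}\label{eq:start}
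r_*(T^*+)=\Delta'(T^*)\ge0.
\end{equation}
For $t>T^*$, the definition of $\mathcal A$ gives
\[
r_*(t)=r(t)+\int_0^{T^*}\Delta(u)\,n(t-u)\,du=\int e^{-ts}\big(\mu_1(ds)-K(s)\mu_2(ds)\big),
\]
where $K(s):=\int_0^{T^*}e^{us}|\Delta(u)|\,du$. The last integral converges absolutely, because $K(s)\le T^*e^{T^*s}$. As $K$ is nondecreasing, Lemma \ref{lem:sign} applies, and it shows that $e^{s_*t}r_*(t)$ is nondecreasing on $(T^*,\infty)$. In view of \eqref{eq:start}, we conclude that $r_*\ge0$.

By \eqref{eq:conv}, $\Delta\ge0$ on $(T^*,\infty)$. If $\Delta(t)=0$ for some $t>T^*$, then $r_*$, and with it $\Delta$, would vanish on $(T^*,t)$. This is impossible, as $\Delta$ is analytic. So $\Delta>0$ on $(T^*,\infty)$, and $T^*$ is the only positive zero.

For the positive measure $\mu:=\delta_0+r_*(t)\,dt$ we now have
\[
\mu*D=D+\Delta_*=\max(G,D).
\]
Lemma \ref{lem:major} gives $V(T)=\max(G(T),D(T))$ for every $T$, which proves (iii).

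(iv) Let $\kappa<0<m$. Applying the above to $-X$, we find $T^*$ such that $G>D$ on $(0,T^*)$ and $G<D$ on $(T^*,\infty)$. By Theorem \ref{thm:general}(i), $V(T)>D(T)$ for every $T>0$. For $T\ge T^*$ it follows that $V(T)>G(T)$ as well. Finally, $\theta<0$ near $0$, so $\tau\equiv0$ is optimal for small $T$ by Theorem \ref{thm:general}(ii).
\end{proof}

In case (iv) we have not identified the optimal rule beyond short horizons. Theorem \ref{thm:default} suggests a candidate.

\begin{question}
Suppose $X$ is tilted and $\kappa<0<m$. Is there a nonincreasing function $b$, with values in $[-\infty,\infty]$, such that it is optimal to sell as soon as $M_t-X_t\le b(T-t)$?
\end{question}

\end{document}
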